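\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gl}{{\rm gl}}
\newcommand{\spp}{{\rm sp}}
\newcommand{\so}{{\rm so}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Fk}{\mathcal{F}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\Op}{{\rm Op}}
\newcommand{\p}{\partial}
\newcommand{\hf}{\tfrac12}

\begin{document}

\title{Spectral Duality for Open Spin Chains\\ and Gaudin Models of Classical Types}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The spectral duality between the closed XXX chain and the reduced $\gl_N$ Gaudin model is extended to all classical Lie algebras. The $\spp_{2N}$ and $\so_n$ Gaudin models with $M+2$ marked points, $M$ of which carry oscillator or spinor modules, are dual to open ${\rm GL}_M$ chains governed by the twisted Yangian. We prove the duality as an identity between operator-valued quantum spectral curves, for arbitrary inhomogeneities and sizes of the site modules. It matches all antisymmetrically fused transfer matrices with the higher Gaudin Hamiltonians. For $M=2$ it realizes the open Heisenberg chain with non-parallel boundary fields in the four-point symplectic Gaudin model, whose cross-ratio is fixed by the angle between the fields.
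\end{abstract}

\section{Introduction}

The AGT correspondence \cite{AGT} attaches two integrable systems to one gauge theory: a spin chain and a Gaudin model. Mironov, Morozov, Zenkevich and Zotov \cite{MMZZ} compared them in the basic case. They showed that the closed $N$-site ${\rm GL}_2$ Heisenberg chain and a reduced $\gl_N$ Gaudin model with marked points $0,1,q,\infty$ share the spectral curve and the Seiberg--Witten (SW) differential, once the spectral parameter and the eigenvalue are interchanged. They also matched the Baxter equation with a particular ordering of the Gaudin curve. This \emph{spectral duality} is a relative of the duality of Adams, Harnad and Hurtubise \cite{AHH}.

For $\gl_N$ the picture has since been completed. Chains of higher rank and the Poisson map were treated in \cite{MMRZZ1}, and a normal ordering argument for the operator identity was outlined in \cite{MMRZZ2}. Recently Feigin, Rybnikov and Uvarov \cite{FRU} proved that the two algebras of quantum Hamiltonians coincide, as suggested by \cite{MTV2}. The corresponding theorem for two rational Gaudin models is due to Mukhin, Tarasov and Varchenko \cite{MTV1}; it has fermionic and super versions \cite{TU,HM}.

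All these results concern general linear algebras, whose Hamiltonians come from a column determinant or a Berezinian. The closest result for another series is that of Vicedo and Young \cite{VY}, who related the rational $\spp_{2N}$ Gaudin model to a cyclotomic one. Their duality is classical, and they point to the lack of a determinant formula as the obstacle to quantization. We know of no quantum spectral duality for symplectic or orthogonal Gaudin models of general rank.

Here we prove one. The dual systems are \emph{open} chains \cite{Skl,NO}, and a single identity covers $\gl_N$, $\spp_{2N}$, $\so_{2N}$ and $\so_{2N+1}$:
\begin{equation}\label{main}
\boxed{\ z^{\kappa}\sqrt{P(z)}\;\D\,\sqrt{P(z)}
=c(x;F)\sum_{k=0}^{M}(-1)^{M-k}\big(x-\tfrac k2\big)^{\sigma}\,t_k(x)\,z^k,
\qquad x=z\p_z-\tfrac{\kappa-1}{2}\ }
\end{equation}
The operator $\D$, of order $\kappa$, generates the Gaudin Hamiltonians, and $P(z)=\prod_{a=1}^M(z-z_a)$. The $t_k$ are the transfer matrices of the chain, $c(x;F)$ is built from Casimir elements, and $\sigma$ is $0$ for the closed chain and $1$ for an open one. No ordering is chosen by hand, since $\D$ comes from the Feigin--Frenkel center and the $t_k$ come from fusion. For $\sigma=0$ we obtain a short proof of the known duality. The three series with $\sigma=1$ are the new result.

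The main step is to show that the left side of (\ref{main}) has degree one in each $z_a$. It is then determined by the degenerate configurations in which every $z_a$ is $0$ or $\infty$. These give Casimir elements of partial sums of the residues, which turn out to be the principal minors of the monodromy matrix.

Section 2 describes the models and proves the duality. Section 3 treats general boundary fields and the spectrum.

\section{Open Chain -- Gaudin Model Duality}

We set $\hbar=1$ and expand functions of $x$ in powers of $x^{-1}$. Fix distinct nonzero numbers $z_1,\dots,z_M$, and put $z_0=0$ and $Z={\rm diag}(z_1,\dots,z_M)$. The cases are labelled by a Lie algebra $\g$ of $n\times n$ matrices:
\begin{center}
\begin{tabular}{c|cccccc}
$\g$ & $n$ & $\eta$ & $\sigma$ & $\kappa=\eta n+\sigma$ & $\rho_i$ & site module\\ \hline
$\gl_N$ & $N$ & $1$ & $0$ & $N$ & $\frac{N+1}{2}-i$ & $S^{d}\C^M$\\
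$\spp_{2N}$ & $2N$ & $1$ & $1$ & $2N+1$ & $N+1-i$ & $S^{d}\C^M$\\
$\so_{n}$ & $2N,\ 2N+1$ & $-1$ & $1$ & $1-n$ & $\frac n2-i$ & $\Lambda^{d}\C^M$
\end{tabular}
\end{center}

\noindent{\bf 1. $N$-site ${\rm GL}_M$ chain.} Take variables $\xi_{ia}$, $i=1,\dots,N$, $a=1,\dots,M$, which commute for $\eta=1$ and anticommute for $\eta=-1$, and their derivatives $\p_{ia}$. For $\so_{2N+1}$ add odd generators $\gamma_a$ with $\gamma_a\gamma_b+\gamma_b\gamma_a=\delta_{ab}$. These elements generate an algebra $\W$, which acts faithfully on the space $\Fk$ of polynomials in the $\xi$'s and $\gamma$'s. The spin at site $i$ is the matrix $E^i_{ab}=\xi_{ia}\p_{ib}$. Fixing the degree $d_i$ in $\xi_{i1},\dots,\xi_{iM}$ gives the site module in the table.

For inhomogeneities $x_1,\dots,x_N\in\C$ put
\begin{equation}
L_i(x)=1+\frac{E^i}{x-x_i},\qquad
\bar L_i(x)=1-\frac{(E^i)^t+\eta}{x+x_i-1+\eta}\ \propto\ L_i^t(1-x).
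\end{equation}
The monodromy matrix is
\begin{equation}\label{mono}
S(x)=\begin{cases}L_N(x)\cdots L_1(x), & \sigma=0,\\
\bar L_1(x)\cdots\bar L_N(x)\,B(x)\,L_N(x)\cdots L_1(x), & \sigma=1.\end{cases}
\end{equation}
Here $B=1$, except for $\so_{2N+1}$, where the boundary carries a spinor: $B_{ab}=\delta_{ab}+\gamma_a\gamma_b/(x-\hf)$.

For $\sigma=0$ the matrix $S$ represents the Yangian of $\gl_M$. For $\sigma=1$ and $v=x-\hf$ it is a scalar multiple of $T(v)\,B\,T^t(-v)$, where $T(v)=L_1^t(\hf-v)\cdots L_N^t(\hf-v)$ obeys the RTT relation and $B$ is a trivial or an evaluation solution of the reflection equation. So, up to a scalar factor, $S$ represents the twisted Yangian of $\so_M$ \cite[Ch.~2]{Mbook}. The same is true of each principal submatrix, with $M$ replaced by its size.

For $A=\{a_1<\dots<a_k\}\subset\{1,\dots,M\}$ let $\Delta_A$ be the quantum ($\sigma=0$) or Sklyanin ($\sigma=1$) determinant of the submatrix $S_{AA}$:
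\begin{equation}\label{sdet}
\Delta_A(x)=\tr\Big[\Pi^+_k\prod_{i=1}^{k}\Big(S^{(i)}_{AA}(x-i+1)
\prod_{j=i+1}^k\Big(1+\frac{\sigma\,Q^{(ij)}}{2x+1-i-j}\Big)\Big)\Big],\qquad \Delta_\emptyset=1.
\end{equation}
The trace is over $(\C^k)^{\otimes k}$, superscripts label tensor factors, $Q=\sum e_{ab}\otimes e_{ab}$, and the products run from left to right. We write $\Pi^+_k$ for the antisymmetrizing projector and $\Pi^-_k$ for the symmetrizing one. The transfer matrices are
\begin{equation}\label{tk}
t_k(x)=\sum_{|A|=k}\Delta_A(x)\prod_{a\notin A}z_a ,\qquad k=0,\dots,M.
\end{equation}
Thus $t_1=\det Z\;\tr(Z^{-1}S)$, and the higher $t_k$ are its fused versions, which generate the Bethe subalgebra \cite{NO}. The matrix $Z^{-1}$ is the twist of the closed chain, or the second boundary matrix of the open one.

We need one known property of (\ref{sdet}), its Gauss factorization (\cite[\S\S1.10, 2.12]{Mbook}; see \cite[\S3]{LWZ} for the present basis). With $a=a_j$ and $A'=\{a_1,\dots,a_{j-1}\}$ it reads
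\begin{equation}\label{gauss}
\Delta_A(x)=g_1(x)\,g_2(x-1)\cdots g_k(x-k+1),\qquad
g_j=S_{aa}-S_{aA'}(S_{A'A'})^{-1}S_{A'a}.
\end{equation}

\noindent{\bf 2. Reduced $\g$ Gaudin model on $\mathbb{CP}^1\backslash\{0,z_1,\dots,z_M,\infty\}$.} The algebra $\g$ is spanned by
\[
F_{ij}=e_{ij}-\sigma s_is_j\,e_{j'i'},\qquad i'=n+1-i,
\]
where $s_i=-1$ if $\g=\spp_{2N}$ and $i>N$, and $s_i=1$ otherwise. Put $\psi^*_{ia}=\xi_{ia}$ and $\psi_{ia}=-\eta\p_{ia}$ for $i\le N$. For $\sigma=1$ extend this to all $i\le n$ by the rule $\psi^*_{ia}=s_i\psi_{i'a}$, with $\psi_{N+1,a}=\gamma_a$ for $\so_{2N+1}$. Then
\begin{equation}\label{osc}
\psi^*_{ja}\psi_{ib}-\eta\,\psi_{ib}\psi^*_{ja}=\delta_{ij}\delta_{ab},
\qquad\text{and}\qquad F^{a}_{ij}=\psi_{ia}\psi^*_{ja}+\tfrac\eta2\delta_{ij}
\end{equation}
defines $M$ commuting copies of $\g$. For $\eta=1$ they are the oscillator representations, which quantize residues of rank one. For $\eta=-1$ they are sums of spinor representations. At $z=0$ we keep the universal generators $F^0=F$. The Lax matrix
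\begin{equation}
L(z)=\frac{F}{z}+\sum_{a=1}^M\frac{F^a}{z-z_a}
\end{equation}
has entries in $U(\g)\otimes\W$. We write $F_A=F+\sum_{a\in A}F^a$, and $F_{\rm tot}$ when $A=\{1,\dots,M\}$. An element commuting with $F_{\rm tot}$ is called \emph{invariant}.

The Hamiltonians are the images of the Feigin--Frenkel center \cite{FFR}. We use Molev's generators \cite[\S2]{Mol}. Put $L^{[r]}=\sum_{a=0}^MF^a(z_a-z)^{-r}$ and
\begin{equation}\label{D}
\phi_m(z)=\sum_{\pi\vdash m}p_\pi\binom{\kappa}{\ell}^{-1}
\tr\big(\Pi^\eta_\ell\,L^{[\pi_1]}\otimes\dots\otimes L^{[\pi_\ell]}\big),\qquad
\D=\sum_{m\ge0}\binom{\kappa}{m}\phi_m(z)\,\p_z^{\kappa-m}.
\end{equation}
Here $\ell$ is the length of the partition $\pi$, $p_\pi$ is the number of permutations of cycle type $\pi$, $\phi_0=1$, and $m\le\kappa$ if $\eta=1$. For $\sigma=1$ only even $\ell$ contribute. The coefficients of the $\phi_m(z)$ are invariant and commute. They generate the Gaudin algebra, except that for $\so_{2N}$ one also adds a Pfaffian (see Section 3). For $\so_n$ the operator $\D$ is pseudo-differential.

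We also use the Harish-Chandra image of these generators \cite{MM}. Consider a single marked point, $L=F/z$, and a highest vector $v$ with $F_{ii}v=\mu_iv$ and $F_{ij}v=0$ for $i<j$. On $v$ one has, with $u_i=\mu_i/z$,
\begin{equation}\label{miura}
\D^{\eta}=\begin{cases}(\p_z-u_1)\cdots(\p_z-u_N),&\sigma=0,\\
(\p_z-u_1)\cdots(\p_z-u_N)\,\p_z^{\,\eta\kappa-2N}(\p_z+u_N)\cdots(\p_z+u_1),&\sigma=1.\end{cases}
\end{equation}
(For $\so_n$, \cite{MM} states this through complete symmetric functions of the factors, which are the coefficients of the inverse product.) Put $l_i=\mu_i+\rho_i$. Applying (\ref{miura}) to powers of $z$ gives
\begin{equation}\label{one}
\D\big|_{L=F/z}=z^{-\kappa}x^\sigma c(x;F),\qquad x=z\p_z-\tfrac{\kappa-1}2 .
\end{equation}
The series $c(x;F)$ has central coefficients in $U(\g)$. For $\gl_N$, $\spp_{2N}$, $\so_{2N}$ and $\so_{2N+1}$ respectively, its eigenvalue on $v$ is
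\begin{equation}\label{c}
c(x;\mu)=\prod_{i=1}^N(x-l_i),\qquad \prod_{i=1}^N(x^2-l_i^2),\qquad
\prod_{i=1}^N\frac1{x^2-l_i^2},\qquad \frac1x\prod_{i=1}^N\frac1{x^2-l_i^2}.
\end{equation}

Finally we describe the reduction. Place the Verma module $V_\mu$ at $z=0$, let $\mathfrak n$ be spanned by the $F_{pq}$ with $p>q$, and put
\[
\Hs_\mu=(V_\mu\otimes\Fk)/\mathfrak n(V_\mu\otimes\Fk).
\]
Invariant elements act on $\Hs_\mu$. Since $V_\mu$ is free over $U(\mathfrak n)$, the map $f\mapsto v\otimes f$ identifies $\Fk$ with $\Hs_\mu$ for every $\mu$. The subspace of degrees $d_1,\dots,d_N$ has weight
\begin{equation}\label{lambda}
\lambda_i=\mu_i-d_i-\eta M/2,
\end{equation}
and $c(x;F_{\rm tot})$ acts on it by $c(x;\lambda)$. This subspace is the space of states of the reduced model, with the orbits at $0$ and $\infty$ fixed by $\mu$ and $\lambda$.

\noindent{\bf The classical spectral duality.} Let $\Nn$ be the strictly lower triangular matrix with $\Nn_{pq}=\sum_a\psi_{pa}\psi^*_{qa}$ for $p>q$. Regard $\psi$ as an $n\times M$ matrix and $\psi^*$ as an $M\times n$ matrix. For any invertible diagonal matrix $D$ with scalar entries,
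\begin{equation}\label{tel}
1-\eta\,\psi^*(D+\eta\Nn)^{-1}\psi=\Big(1-\eta\frac{\psi^*_n\psi_n}{D_n}\Big)\cdots\Big(1-\eta\frac{\psi^*_1\psi_1}{D_1}\Big),
\qquad(\psi^*_p\psi_p)_{ab}=\psi^*_{pa}\psi_{pb}.
\end{equation}
Indeed, both sides expand into the same sum over decreasing sequences of indices. No factors are reordered, so (\ref{tel}) holds for operators as well as for functions.

Now let $\eta=1$ and replace the operators by commuting variables. Put $S^{\rm cl}(x)=1-\psi^*(x-F)^{-1}\psi$. The identity $\det(1-UV)=\det(1-VU)$ gives
\begin{equation}\label{class}
P(z)\det\big(x-zL(z)\big)=\det(x-F)\,\det\big(zS^{\rm cl}(x)-Z\big).
\end{equation}
The reduction makes $F$ lower triangular with diagonal $\mu$, and $F_{\rm tot}$ upper triangular. Hence $F={\rm diag}(\mu)-\Nn$, and (\ref{tel}) shows that $S^{\rm cl}$ is the classical monodromy matrix. For $\spp_{2N}$ it has $2N$ factors, and the factor $i'$ is the reflection of the factor $i$. This is why the dual chain is open.

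By (\ref{class}), the substitution $w=z$, $x=zy$ identifies the curves $\det(y-L(z))=0$ and $\det(wS^{\rm cl}(x)-Z)=0$. It also identifies the SW differentials $y\,{\rm d}z$ and $x\,{\rm d}w/w$.

\noindent{\bf The quantum spectral duality.} The quantum version of $S^{\rm cl}$ is, up to conventions, the matrix of Khoroshkin and Nazarov \cite{KN}:
\begin{equation}\label{KN}
\bS(x)=1-\eta\,\psi^*\big(x+\tfrac{\kappa-1}{2}-\eta F\big)^{-1}\psi .
\end{equation}
Its entries are invariant.

\noindent{\bf Theorem.} {\em Let $\g$ be $\gl_N$, $\spp_{2N}$, $\so_{2N}$ or $\so_{2N+1}$, with arbitrary $N$ and $M$.
\begin{enumerate}
\item[(i)] Identity (\ref{main}) holds with coefficients in $U(\g)\otimes\W$, when the $t_k$ are built from $\bS$. It therefore holds for any $\g$-module at $z=0$.
\item[(ii)] For every $\mu\in\C^N$, identity (\ref{main}) holds on $\Hs_\mu\cong\Fk$ with $c(x;F)=c(x;\mu)$, when the $t_k$ are the transfer matrices of the chain (\ref{mono}) with
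\begin{equation}\label{dict}
x_i=\eta(\mu_i+\rho_i)+\tfrac{1-\eta}{2}.
\end{equation}
The site modules are related to the weight at infinity by (\ref{lambda}).
\item[(iii)] On this space the coefficients of the $\phi_m(z)$ and those of the $t_k(x)$ have the same linear span. In particular, they generate the same algebra.
\end{enumerate}}

The proof consists of three lemmas. The first is the main new step.

\noindent{\bf Lemma 1.} {\em With the sum over all subsets $A\subset\{1,\dots,M\}$,}
\begin{equation}\label{lem1}
z^\kappa\sqrt P\,\D\sqrt P=\sum_{A}\prod_{a\notin A}(-z_a)\;
\big(x-\tfrac{|A|}2\big)^\sigma\,c\big(x-\tfrac{|A|}2;F_A\big)\,z^{|A|}.
\end{equation}

\noindent{\em Proof.} We use auxiliary variables, as Itoh and Umeda did for Capelli identities \cite{IU}.

{\em Step 1: an exponential formula for $\D$.} Let $\theta_i,\bar\theta_i$, $i=1,\dots,n$, be Grassmann variables for $\eta=1$ and commuting variables for $\eta=-1$. They commute with $U(\g)\otimes\W$. Put
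\[
\omega=\eta\sum_i\bar\theta_i\theta_i,\qquad X_a=\sum_{i,j}\bar\theta_iF^a_{ij}\theta_j\quad(a=0,\dots,M).
\]
These elements commute with each other. Let $\langle\cdot\rangle$ be the normalized Gaussian integral with weight $e^\omega$. Thus $\langle\bar\theta_{i_1}\theta_{j_1}\cdots\bar\theta_{i_\ell}\theta_{j_\ell}\rangle$ is the determinant ($\eta=1$) or the permanent ($\eta=-1$) of the matrix $(\delta_{i_pj_r})$. Say that $\Phi$ has degree $\ell$ if it has degree $\ell$ both in $\theta$ and in $\bar\theta$. For such $\Phi$, rescaling the variables gives
\begin{equation}\label{omega}
\langle\omega\Phi\rangle=(\eta n-\ell)\langle\Phi\rangle .
\end{equation}

Introduce a central variable $\varepsilon$. Define a linear map $\Op$ by
\begin{equation}\label{Op}
\Op\big[f(z)\,\varepsilon^j\Phi\big]=f(z)\,\langle\Phi\rangle\,(\kappa-\ell)_j\;\p_z^{\kappa-\ell-j},\qquad \deg\Phi=\ell,
\end{equation}
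where $(r)_j=r(r-1)\cdots(r-j+1)$. It extends to formal series graded by $\ell+j$. The Leibniz rule says that
\begin{equation}\label{leib}
\Op[\Psi]\circ h(z)=\Op\big[\Psi\,h(z+\varepsilon)\big]
\end{equation}
for a scalar function $h$. We claim that
\begin{equation}\label{exp}
\D=\Op\Big[\prod_{a=0}^M\Big(1+\frac{\varepsilon}{z-z_a}\Big)^{-X_a/\varepsilon}\Big].
\end{equation}
With $X^{[r]}=\bar\theta L^{[r]}\theta$, the product equals
\[
\exp\sum_{r\ge1}\frac{\varepsilon^{r-1}}{r}X^{[r]}
=\sum_{m\ge0}\sum_{\pi\vdash m}\frac{p_\pi}{m!}\,\varepsilon^{m-\ell}X^{[\pi_1]}\cdots X^{[\pi_\ell]}.
\]
The average of $X^{[\pi_1]}\cdots X^{[\pi_\ell]}$ is $\ell!$ times the trace in (\ref{D}), and $\ell!\,(\kappa-\ell)_{m-\ell}/m!=\binom\kappa m\binom\kappa\ell^{-1}$. For $\eta=1$ the terms with $m>\kappa$ vanish, because either $\ell>n$ or $(\kappa-\ell)_{m-\ell}=0$. This proves (\ref{exp}).

{\em Step 2: a quadratic relation.} Fix $a\ge1$ and put $\alpha=\sum_i\bar\theta_i\psi_{ia}$, $\beta=\sum_i\theta_i\psi^*_{ia}$. By (\ref{osc}),
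\[
\alpha\beta+\beta\alpha=-\omega,\qquad X_a=\hf(\alpha\beta-\beta\alpha).
\]
Moreover $\alpha^2=\hf\sum\bar\theta_i\bar\theta_j(\psi_{ia}\psi_{ja}-\eta\psi_{ja}\psi_{ia})$ contains no oscillators, and neither does $\beta^2$. Both squares are central and independent of $a$, and they vanish for $\gl_N$. Therefore
\begin{equation}\label{quad}
X_a^2=\tfrac14\Omega\quad(a=1,\dots,M),\qquad\Omega=\omega^2-4\alpha^2\beta^2 .
\end{equation}

{\em Step 3: under $\Op$ one may replace $\Omega$ by $\varepsilon^2$.} Let $\Phi$ be a monomial in $X_0,\dots,X_M,\Omega$, of degree $\ell$. We show that
\begin{equation}\label{key}
\langle\Omega\Phi\rangle=(\kappa-\ell)(\kappa-\ell-1)\langle\Phi\rangle .
\end{equation}
Put $r=\eta n-\ell$, so that $\langle\omega^2\Phi\rangle=r(r-1)\langle\Phi\rangle$ by (\ref{omega}). For $\gl_N$ this is (\ref{key}).

For $\sigma=1$ consider the even derivation $\delta=\sum_js_j\theta_j\,\p/\p\bar\theta_{j'}$. It satisfies $\delta\alpha=\beta$ and $\delta\beta=0$. Hence
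\[
\delta(\alpha^2)=-\omega,\qquad\delta\omega=-2\beta^2,\qquad\delta\Omega=0 .
\]
Also $\delta X_a=\sum_{j,k}\theta_j\theta_k\,s_jF^a_{j'k}=0$ for all $a\ge0$, because $s_kF^a_{k'j}=\eta s_jF^a_{j'k}$ while $\theta_k\theta_j=-\eta\theta_j\theta_k$. So $\delta\Phi=0$. The integral of the total derivative $\delta(e^\omega\alpha^2\Phi)$ vanishes, which gives $\langle\omega\Phi\rangle+2\langle\alpha^2\beta^2\Phi\rangle=0$. Consequently
\[
\langle\Omega\Phi\rangle=\langle(\omega^2+2\omega)\Phi\rangle=r(r+1)\langle\Phi\rangle .
\]
Since now $\kappa-\ell=r+1$, this is again (\ref{key}).

By (\ref{Op}) and (\ref{key}), $\Op[(\Omega-\varepsilon^2)\Psi]=0$ for every series $\Psi$ in $\varepsilon,X_0,\dots,X_M,\Omega$ whose coefficients are functions of $z$.

{\em Step 4: linearity in each $z_a$.} By (\ref{leib}), multiplying $\D$ on both sides by $\sqrt P$ multiplies the $a$-th factor of (\ref{exp}), for $a\ge1$, by $\sqrt{y(y+\varepsilon)}$, where $y=z-z_a$. With $Y=\frac\varepsilon2-X_a$, that factor becomes
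\[
y\Big(1+\frac\varepsilon y\Big)^{Y/\varepsilon}
=y+Y+\sum_{j\ge2}\frac{Y(Y-\varepsilon)\cdots(Y-(j-1)\varepsilon)}{j!\,y^{j-1}} .
\]
By (\ref{quad}), $Y(Y-\varepsilon)=\frac14(\Omega-\varepsilon^2)$. So Step 3 removes all terms with $j\ge2$, and
\begin{equation}\label{lin}
\sqrt P\,\D\sqrt P=\Op\Big[\Big(1+\frac\varepsilon z\Big)^{-X_0/\varepsilon}\prod_{a=1}^M\Big(z-z_a+\frac\varepsilon2-X_a\Big)\Big].
\end{equation}

This derivation did not require the $z_a$ to be distinct or nonzero. The coefficient of $\prod_{a\notin A}(-z_a)$ in (\ref{lin}) is the same expression written for the points $a\in A$ alone, all placed at $0$. The Lax matrix of that configuration is $F_A/z$. By (\ref{one}) the coefficient equals
\[
z^{|A|/2}\,z^{-\kappa}x^\sigma c(x;F_A)\,z^{|A|/2}.
\]
Since $z^bf(x)=f(x-b)z^b$, we obtain (\ref{lem1}). \hfill$\square$

The second lemma is a form of the parabolic induction theorem of \cite{KN}. We prove it directly, because the exact shifts matter.

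\noindent{\bf Lemma 2.} {\em On $\Hs_\mu\cong\Fk$ the matrix $\bS(x)$ acts as the monodromy matrix (\ref{mono}) with the inhomogeneities (\ref{dict}). The same holds with any $\W$-module in place of $\Fk$.}

\noindent{\em Proof.} Let $\mathcal C$ be the space of columns $w=(w_1,\dots,w_n)$ with entries in $V_\mu\otimes\Fk$. It is a $\g$-module under
\[
(F_{pq}*w)_i=(F_{\rm tot})_{pq}w_i-\delta_{iq}w_p+\sigma s_ps_q\delta_{ip'}w_{q'} .
\]
The three maps in (\ref{KN}), namely $m\mapsto(\psi_{ib}m)_i$, $w\mapsto Fw$ and $w\mapsto\sum_i\psi^*_{ia}w_i$, commute with $\g$. So they pass to the quotients by $\mathfrak n$. Write $fe_q$ for the column whose only nonzero entry is $v\otimes f$ in place $q$. These columns identify $\mathcal C/\mathfrak n\,\mathcal C$ with $\Fk^n$.

Let $\mu_q$ be the eigenvalue of $F_{qq}$ on $v$ for all $q\le n$. Then
\[
F(fe_q)=\mu_q\,fe_q+\sum_{p>q}(F_{pq}v\otimes f)\,e_p .
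\]
For $p>q$, the relation $F_{pq}*(fe_p)\equiv0$ reads
\[
(F_{pq}v\otimes f)\,e_p\equiv-(\Nn_{pq}f)\,e_p+(1+\sigma\eta\,\delta_{pq'})\,fe_q .
\]
Hence $F$ acts on $\Fk^n$ as ${\rm diag}\big(\mu_q+n-q+\sigma\eta\,[q<q']\big)-\Nn$, where the bracket is $1$ if $q<q'$ and $0$ otherwise. Substituting (\ref{dict}), we find that $x+\frac{\kappa-1}2-\eta F$ acts as $D+\eta\Nn$, where for $i\le N$
\[
D_i=x-x_i,\qquad D_{i'}=x+x_i-1+\eta\ \ (\sigma=1),\qquad D_{N+1}=x-\hf\ \ (\g=\so_{2N+1}).
\]
Now apply (\ref{tel}). We have $-\eta\psi^*_i\psi_i=E^i$ and, for $\sigma=1$, $-\eta\psi^*_{i'}\psi_{i'}=-(E^i)^t-\eta$. So the factors $i$ and $i'$ are $L_i$ and $\bar L_i$. For $\so_{2N+1}$ the middle factor is $B$. \hfill$\square$

The third lemma is close to the Capelli identities for dual pairs \cite{MN,IU}.

\noindent{\bf Lemma 3.} {\em The minors (\ref{sdet}) of $\bS$ are}
\begin{equation}\label{lem3}
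\Delta_A(x)=c\big(x-\tfrac{|A|}2;F_A\big)\big/c(x;F).
\end{equation}

\noindent{\em Proof.} First we show that an identity between invariants can be checked on the spaces $\Hs_\mu$. Let $R\neq0$ be an invariant of degree $p$ in the standard filtration of $U(\g)$. Its top symbol is a nonzero equivariant polynomial map $\g^*\to\W$. Conjugates of the Cartan subspace are dense, so the symbol has a nonzero restriction to that subspace. By the Poincar\'e--Birkhoff--Witt theorem, $R$ acts on $\Hs_\mu\cong\Fk$ as an element of $\W$ polynomial in $\mu$, whose part of degree $p$ is this restriction. Since $\Fk$ is faithful, $R$ acts nontrivially on some $\Hs_\mu$.

Next let $M=1$. By Lemma 2, $\bS(x)$ acts on a monomial of degrees $d_i$ by
\[
\prod_{i=1}^N\frac{x-x_i+d_i}{x-x_i}\Big(\frac{x+x_i-1-d_i}{x+x_i-1+\eta}\Big)^{\sigma},
\]
times $x/(x-\hf)$ for $\so_{2N+1}$. Put $\tilde l_i=\lambda_i+\rho_i=l_i-d_i-\eta/2$. For $\gl_N$, $\spp_{2N}$ and $\so_n$ respectively, the $i$-th factor equals
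\[
\frac{x-\hf-\tilde l_i}{x-l_i},\qquad
\frac{(x-\hf)^2-\tilde l_i^{\,2}}{x^2-l_i^2},\qquad
\frac{x^2-l_i^2}{(x-\hf)^2-\tilde l_i^{\,2}} .
\]
In the last case $x_i=1-l_i$, and both expressions equal $\frac{x-l_i}{x-l_i-1}$ for $d_i=0$ and $\frac{x+l_i}{x+l_i-1}$ for $d_i=1$. By (\ref{c}) the product is $c(x-\hf;\lambda)/c(x;\mu)$. This proves (\ref{lem3}) for $M=1$.

For general $A$, the factorization (\ref{gauss}) holds for $\bS$, since by Lemma 2 it holds on every $\Hs_\mu$. The matrix $\bS$ is the Schur complement of the upper left block in
\[
\begin{pmatrix}x+\frac{\kappa-1}2-\eta F&\psi\\ \eta\psi^*&1\end{pmatrix}.
\]
To obtain $g_j$ we eliminate this block and the indices in $A'$, and the order of elimination does not matter. Eliminating $A'$ first adds $-\eta\sum_{b\in A'}\psi_{pb}\psi^*_{qb}$ to the entry $(p,q)$ of the block. By (\ref{osc}) this replaces $F$ by $F_{A'}$ and $x$ by $x+\frac{j-1}2$. The entries of $F_{A'}$ obey the relations of $\g$ and commute with the oscillators of index $a_j$. So the case $M=1$ applies and gives
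\[
g_j(x-j+1)=c\big(x-\tfrac j2;F_{A'\cup\{a_j\}}\big)\big/c\big(x-\tfrac{j-1}2;F_{A'}\big).
\]
Casimir elements of nested subsets commute, and the product (\ref{gauss}) telescopes to (\ref{lem3}). \hfill$\square$

\noindent{\em Proof of the Theorem.} Substituting (\ref{lem3}) into (\ref{lem1}) and using (\ref{tk}) gives (i). Lemma 2 then gives (ii). For (iii), apply a linear functional on ${\rm End}\,\Fk$ to (\ref{main}). The left side vanishes exactly when the functional kills all $\phi_m(z)$. The terms on the right have different homogeneity in $z$, so the right side vanishes exactly when the functional kills all $t_k(x)$. \hfill$\square$

\noindent{\bf Four marked points.} Let $M=2$, $z_1=1$, $z_2=q$ and $\eta=1$. On a common eigenvector put
\[
K^-(x)=c(x;\mu),\qquad K^+(x)=c(x;\lambda),\qquad\tau(x)=K^-(x+\hf)\,t_1(x+\hf).
\]
Multiply (\ref{main}) by $z^{-1/2}$ on both sides. The equation $\D\Psi^{\rm Gaudin}=0$ becomes the Baxter equation
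\begin{equation}\label{bax}
\Big(x^\sigma\tau(x)-z\,(x+\hf)^\sigma K^+(x+\hf)-\frac qz\,(x-\hf)^\sigma K^-(x-\hf)\Big)\Psi^{\rm chain}=0,
\end{equation}
where
\begin{equation}
\boxed{\ \Psi^{\rm Gaudin}(z)=\sqrt{(z-1)(z-q)/z}\ \Psi^{\rm chain}(z)\ }
\end{equation}
For $\sigma=0$ this is the equation of \cite{MMZZ}, up to normalization and shifts of the masses. For $\sigma=1$ it is its analogue for the open Heisenberg chain, a differential equation of order $2N+1$.

\section{Comments}

\begin{itemize}

\item {\em General boundary fields.} The boundary matrices in (\ref{mono}) and (\ref{tk}) are special, but for $M=2$ the general ones cost only two sites. Take $\g=\spp_{2N}$, $N\ge2$, $Z={\rm diag}(1,q)$ and $x_1=x_N=1$. Drop the site index and put $\tilde\p=Z^{-1}\p$. Normal ordering at the sites $N$ and $1$ gives, respectively,
\begin{align*}
(x+1)\,(\bar LL)_{ab}&=x\delta_{ab}+\xi_a\p_b-\xi_b\p_a-\frac{(\xi\cdot\xi)\,\p_a\p_b}{x-1},\\
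\frac{x^2-1}{x}\sum_{c}z_c^{-1}\bar L_{cb}L_{ac}&=(x-1)Z^{-1}_{ab}+\xi_a\tilde\p_b-\xi_b\tilde\p_a-\frac{\xi_a\xi_b\,(\p\cdot\tilde\p)}{x}.
\end{align*}
The transfer matrix $t_1$ involves these two sites only through these expressions. By Lemma 2 we may use any $\W$-module, so complex powers are allowed. At site $N$ take $(\xi_1+i\xi_2)^{\nu_-}$ modulo multiples of $\xi\cdot\xi$. At site $1$ take $(\xi_1+i\sqrt q\,\xi_2)^{\nu_+}$, which is killed by $\p\cdot\tilde\p$. The two expressions become
\[
B^-=x+i\nu_-J,\qquad B^+=(x-1)Z^{-1}+i\nu_+q^{-1/2}J,\qquad J=e_{12}-e_{21}.
\]
On this subquotient $t_1$ is a scalar multiple of
\[
\tr\big[(J^{-1}B^+)\,T(v)\,(B^-J)\,J^{-1}T^t(-v)J\big],
\]
where $T$ contains the remaining sites. This is Sklyanin's transfer matrix \cite{Skl}. The boundary parameters $\nu_\pm$ are arbitrary. The boundary fields point along the traceless matrices $J$ and $J^{-1}Z^{-1}$, and the angle $\varphi$ between them obeys $\cos^2\varphi=(1+q)^2/4q$.

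Thus the open XXX chain with $N-2$ arbitrary spins and non-parallel boundary fields is a subquotient of the four-point $\spp_{2N}$ Gaudin model with cross-ratio $q=e^{2i\varphi}$.

\item {\em Simple spectrum and the Pfaffian.} Let $\g\neq\so_{2N+1}$ and fix the $d_i$. For generic $\mu$ and $z_a$ the common algebra in (iii) has simple spectrum. To see this, let all $z_a/z_{a+1}\to0$. Then $t_k/(z_{k+1}\cdots z_M)\to\Delta_{\{1,\dots,k\}}$, which by Lemma 3 measures the Casimir elements of $F_{\{1,\dots,k\}}$. The module at each $z_a$ has weights of multiplicity one. For generic $\mu$, tensoring $V_\mu$ with these modules one at a time therefore gives multiplicity-free sums of Verma modules, and (\ref{c}) separates the summands. So the spectrum is simple in the limit, and hence generically.

The algebra is then maximal commutative. For $\so_{2N}$ it therefore contains the Pfaffian Hamiltonians as well, and for generic parameters the transfer matrices generate the whole Gaudin algebra.

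\item {\em Bethe ansatz.} The two boundaries of the open chain preserve only a finite subgroup of ${\rm O}(M)$, so the usual reference state is missing. For $M=2$ this difficulty led to the off-diagonal Bethe ansatz \cite{CYSW}. The dual Gaudin model has an ordinary Bethe ansatz \cite{FFR}. By \cite{MM}, formula (\ref{miura}) holds on a Bethe vector with
\[
u_i(z)=\sum_{a=0}^M\frac{\mu^{(a)}_i}{z-z_a}-\sum_j\frac{\alpha_j(F_{ii})}{z-w_j}.
\]
Here $\mu^{(a)}$ is the highest weight at $z_a$, and $\alpha_j$ is the simple root attached to the Bethe root $w_j$. Whenever this vector has a nonzero class in $\Hs_\mu$, that class is an eigenvector of the open chain, and (\ref{main}) gives the eigenvalues of all the $t_k$. We do not prove that these eigenvectors are complete.

\item {\em The orthogonal case.} By (\ref{miura}), for $\so_n$ the operator $\D$ is the inverse of the usual scalar operator of the Gaudin model. It is this inverse that is linear in the $z_a$ and matches the chain. Inversion also appears in the fermionic dualities of type A \cite{TU,HM}.

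\item {\em Open cases.} The proof uses the relation (\ref{quad}), so it does not cover general modules at $z_1,\dots,z_M$, or chains based on the twisted Yangian of $\spp_M$. We have not identified the rational limit of the chain with the quantum cyclotomic Gaudin model discussed in \cite{VY}. The XXZ and elliptic deformations of (\ref{main}) for $\sigma=1$, and its interpretation through AGT for orthogonal and symplectic gauge groups, are also left open.

\end{itemize}

\end{document}
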